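# A short proof of strong local nondeterminism on compact two-point homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Ma and Xiao proved that an isotropic Gaussian field on a compact two-point homogeneous space is strongly locally nondeterministic if its angular power spectrum is eventually bounded below by a power. We give a one-page proof of their theorem at full strength. It uses one test function and Parseval's identity, and it treats all the spaces and all exponents at once. We also give a short derivation of their exact modulus of continuity.

## 1. Introduction

Let $\mathbb M^d$ be a compact connected two-point homogeneous space of dimension $d$, with geodesic distance $\rho$ normalised to have diameter $\pi$. Put $\alpha=(d-2)/2$. Put $\beta=\alpha,\,-\tfrac12,\,0,\,1,\,3$ for the sphere, the real, complex and quaternionic projective spaces, and the Cayley plane, respectively. In all cases $\alpha,\beta\ge-\frac12$. With $P_l^{(\alpha,\beta)}$ the Jacobi polynomials, write

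$$
\tau(x,y)=\sin^2\frac{\rho(x,y)}2,\qquad 
p_l(t)=\frac{P_l^{(\alpha,\beta)}(1-2t)}{P_l^{(\alpha,\beta)}(1)}\quad(0\le t\le1).
$$

Thus $1-2\tau=\cos\rho$ and $p_l(0)=1$. Let $Z$ be a centred, isotropic, mean square continuous Gaussian field on $\mathbb M^d$. Its covariance has the form (see [9])

$$
\mathbb E[Z(x)Z(y)]=\sum_{l\ge0}b_l\,p_l(\tau(x,y)),\qquad b_l\ge0,\quad \sum_l b_l<\infty .
$$

The main theorem of Lu, Ma and Xiao [8] is the following.

**Theorem 1 (strong local nondeterminism).** *Suppose there are $\nu,\gamma_1>0$ and an integer $l_0\ge1$ such that*

$$
b_l(1+l)^{1+\nu}\ge\gamma_1\qquad\text{for all } l\ge l_0. \tag{1}
$$

*Then there is $\gamma>0$ such that, for all $n\ge1$ and all $x,x_1,\dots,x_n\in\mathbb M^d$,*

$$
\operatorname{Var}\big(Z(x)\mid Z(x_1),\dots,Z(x_n)\big)\ \ge\ \gamma\,\Big(\min_{1\le k\le n}\rho(x,x_k)\Big)^{\nu}.
$$

They apply it to obtain the next result.

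**Theorem 2 (exact modulus of continuity).** *Suppose in addition that $\nu<2$ and that $b_l(1+l)^{1+\nu}\le\gamma_2$ for all $l\ge l_0$. Then $Z$ has a continuous version, and there is a constant $\kappa\in(0,\infty)$ such that, almost surely,*

$$
\lim_{\varepsilon\to0}\ \sup_{0<\rho(x,y)\le\varepsilon}\ \frac{|Z(x)-Z(y)|}{\rho(x,y)^{\nu/2}\sqrt{|\ln\rho(x,y)|}}=\kappa .
$$

### Previous proofs

The standard method goes back at least to Pitt [10] in the Euclidean case. One applies the Cauchy–Schwarz inequality against a test function that equals $1$ at $x$ and $0$ at every $x_k$. The work lies in constructing this function and controlling its spectrum. In Theorem 1 its first $l_0$ coefficients must also vanish, because (1) allows $b_0=\dots=b_{l_0-1}=0$.

* Lan, Marinucci and Xiao [6] treat $\mathbb S^2$, assuming two-sided power bounds at every frequency $l\ge1$. Their test function is a wavelet kernel of Geller and Mayeli [2]. Its support is controlled by finite propagation speed for the wave equation.

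* Lu, Ma and Xiao [8] prove the general theorem. In their December 2021 preprint, the test function is built from Legendre polynomials, with different formulas according to the parities of $d$ and $2\beta$. The vanishing of its low coefficients is checked case by case. Each remaining coefficient is then estimated using the Mehler–Heine formula, repeated integration by parts against Bessel functions, a recursion in the dimension, and Bessel asymptotics.

* Korte-Stapff, Karvonen and Moulines [5] bound conditional variances from below on closed manifolds when the reproducing kernel Hilbert space is a Sobolev space. They rescale a bump in geodesic charts, a construction they credit to Krieg and Sonnleitner. This route relies on the equivalence of the spectral and chart definitions of fractional Sobolev norms. It does not cover vanishing low coefficients: if $b_0=0$, no nonnegative bump lies in the reproducing kernel Hilbert space.

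Rescaled test functions are also used by Hu and Lee [4], for the stochastic heat equation on bounded domains.

### What is new

The theorems are those of [8]; the contribution here is the proof. We keep the Cauchy–Schwarz principle and replace the construction and estimation of the test function by two observations.

1. A polynomial in the Jacobi differential operator removes the low coefficients without enlarging the support. This is a familiar way to create vanishing moments in wavelet theory. If it is applied to a cut-off of the monomial $t^{l_0}$, the resulting value at the origin is an explicit nonzero constant, *the same at every scale*.

2. Individual coefficients need not be estimated. Only one weighted sum of their squares matters, and Parseval's identity bounds it.

The proof therefore has no case distinctions and no separate treatment of small and large distances. It uses no Bessel functions, wave equation, charts or Sobolev space theory. Its only inputs about $\mathbb M^d$ and $p_l$ are the three classical facts in Section 2. In Theorem 2, Gaussian concentration replaces the Karhunen–Loève expansion and zero–one law used in [8].

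## 2. Three classical facts

Let $w(t)=t^\alpha(1-t)^\beta$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2([0,1],w\,dt)$.

**(A) Positive definiteness** ([3]; [9, Lemma 3]). Each $p_l(\tau(x,y))$ is a covariance function on $\mathbb M^d$. In particular, $|p_l|\le p_l(0)=1$ on $[0,1]$.

**(B) Orthogonality** ([11, Theorem 3.1.5, (4.1.1), (4.3.3)]). The $p_l$ form an orthogonal basis of $L^2(w\,dt)$. For $l\ge1$,

$$
\|p_l\|^2=\frac{\Gamma(\alpha+1)^2\;l!\;\Gamma(l+\beta+1)}{(2l+\alpha+\beta+1)\,\Gamma(l+\alpha+1)\,\Gamma(l+\alpha+\beta+1)}\ \ge\ c\,l^{1-d}
$$

with $c=c(\alpha,\beta)>0$. The inequality follows from $\Gamma(l+a)/\Gamma(l)\sim l^a$ and $2\alpha+1=d-1$.

**(C) The differential equation** ([11, (4.2.1)]). We have $Lp_l=\lambda_lp_l$, where $\lambda_l=l(l+\alpha+\beta+1)\ge l^2$ and

$$
Lf=-\frac{\big(t(1-t)\,w f'\big)'}{w}=-t(1-t)f''-\big(\alpha+1-(\alpha+\beta+2)t\big)f'.
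$$

Since $t(1-t)w$ vanishes at $0$ and $1$, integration by parts gives

$$
\langle Lf,p_l\rangle=\langle f,Lp_l\rangle=\lambda_l\langle f,p_l\rangle\qquad\text{for } f\in C^\infty[0,1]. \tag{2}
$$

## 3. Proof of Theorem 1

In this section $C$ denotes constants that depend only on $\alpha,\beta,\nu,l_0$.

**Lemma.** *For every $s\in(0,1]$ there is a uniformly convergent series $g=\sum_{l\ge l_0}c_lp_l$ on $[0,1]$ such that*

$$
g(0)=1,\qquad g=0\ \text{ on }[s,1],\qquad \sum_{l\ge l_0}c_l^2\,l^{1+\nu}\le Cs^{-\nu/2}.
$$

**Proof.** Let $A=\prod_{k=1}^{l_0}k(k+\alpha)>0$. Fix a smooth function $\psi$ on $[0,\infty)$ with $\psi(u)=u^{l_0}/A$ near $0$ and $\psi(u)=0$ for $u\ge\frac12$. Define

$$
g=\prod_{j=0}^{l_0-1}(s\lambda_j-sL)\,\big[\psi(t/s)\big],\qquad c_l=\frac{\langle g,p_l\rangle}{\|p_l\|^2}.
$$

Since $L$ is a differential operator, $g$ vanishes for $t>s/2$. By (2), the factor with $j=l$ makes $c_l=0$ for each $l<l_0$.

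*The value at $0$.* Near $0$ we have $g=A^{-1}\prod_j(\lambda_j-L)\,t^{l_0}$, because the powers of $s$ cancel. Moreover,

$$
(\lambda_j-L)\,t^k=k(k+\alpha)\,t^{k-1}+(\lambda_j-\lambda_k)\,t^k .
$$

A constant term arises only when each of the $l_0$ factors lowers the exponent. Hence $g(0)=A^{-1}\prod_{k=1}^{l_0}k(k+\alpha)=1$.

*The weighted sum.* Fix an integer $m\ge(d+\nu)/4$ and put $G=(1+sL)^mg$. In the variable $u=t/s$,

$$
sL=-u(1-su)\,\partial_u^2-\big(\alpha+1-(\alpha+\beta+2)su\big)\,\partial_u .
$$

So $G$ is a finite sum $\sum_i Q_i(s,u)\,\psi^{(i)}(u)$, where the $Q_i$ are fixed polynomials in two variables. Thus $|G|\le C$ uniformly in $s\in(0,1]$, and $G=0$ for $t>s/2$. Since $w\le Ct^\alpha$ on $[0,\frac12]$, Parseval's identity and (2) give

$$
\sum_{l\ge l_0}c_l^2\,(1+s\lambda_l)^{2m}\,\|p_l\|^2=\|G\|^2\le C\int_0^{s/2}t^\alpha\,dt\le Cs^{d/2}.
$$

By (B) and (C),

$$
(1+s\lambda_l)^{2m}\,\|p_l\|^2\ \ge\ (sl^2)^{(d+\nu)/2}\cdot c\,l^{1-d}\ =\ c\,s^{(d+\nu)/2}\,l^{1+\nu}.
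$$

Therefore $\sum c_l^2\,l^{1+\nu}\le Cs^{-\nu/2}$.

Finally, this bound and the Cauchy–Schwarz inequality give $\sum|c_l|<\infty$. By (A), the series $\sum c_lp_l$ converges uniformly. Its sum equals $g$ in $L^2(w\,dt)$, and hence everywhere by continuity. ∎

**Proof of Theorem 1.** Let $\varepsilon=\min_k\rho(x,x_k)$, which we may assume is positive. Apply the lemma with $s=\sin^2(\varepsilon/2)\ge\varepsilon^2/\pi^2$.

The assertion depends only on the law of $Z$. By (A), we may therefore take $Z=\sum_l\sqrt{b_l}\,Z_l$, where the $Z_l$ are independent centred Gaussian fields with covariances $p_l(\tau(\cdot,\cdot))$. Put

$$
W=\sum_{l\ge l_0}\frac{c_l}{\sqrt{b_l}}\,Z_l(x).
$$

By (1) and the lemma, this series converges in mean square, and

$$
\mathbb E W^2=\sum_{l\ge l_0}\frac{c_l^2}{b_l}\le\frac{C}{\gamma_1}\,\varepsilon^{-\nu},\qquad 
\mathbb E[W Z(y)]=\sum_{l\ge l_0}c_l\,p_l(\tau(x,y))=g(\tau(x,y)).
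$$

The last expression is $1$ at $y=x$. It is $0$ at each $y=x_k$, since $\tau(x,x_k)\ge s$. Hence, for all real $a_1,\dots,a_n$,

$$
1=\Big(\mathbb E\Big[W\Big(Z(x)-\sum_k a_kZ(x_k)\Big)\Big]\Big)^2\le\frac{C}{\gamma_1}\,\varepsilon^{-\nu}\;\mathbb E\Big(Z(x)-\sum_k a_kZ(x_k)\Big)^2 .
$$

For a centred Gaussian field, the conditional variance is the minimum of the last expectation over $a_1,\dots,a_n$. The theorem follows with $\gamma=\gamma_1/C$. ∎

## 4. Proof of Theorem 2

We use two standard theorems about a centred Gaussian process $X$.

* **Dudley's modulus** [1, Theorem 1.3.5], also used in [8]. Let $N(r)$ be the number of balls of radius $r$ needed to cover the index set in the pseudometric $d_X(a,b)=(\mathbb E(X_a-X_b)^2)^{1/2}$. Suppose $J(\delta)=\int_0^\delta\sqrt{\ln N(r)}\,dr$ is finite. Then $X$ has a $d_X$-continuous version, and almost surely $\sup_{d_X(a,b)\le\delta}|X_a-X_b|=O(J(\delta))$ as $\delta\to0$.

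* **Gaussian concentration** [7, §7.1]. Suppose the index set is countable, $S=\sup_aX_a$ is almost surely finite, and $\operatorname{Var}X_a\le\sigma^2$ for all $a$. Then $S$ is integrable and $\mathbb P(|S-\mathbb ES|>r)\le2e^{-r^2/(2\sigma^2)}$ for all $r>0$.

Constants may now depend on the law of $Z$. For $0<\varepsilon\le\frac12$, let $S_\varepsilon$ be the supremum in Theorem 2. It decreases as $\varepsilon\downarrow0$.

**Step 1: $S_\varepsilon$ is finite.** The function $\theta\mapsto p_l(\sin^2(\theta/2))$ is an even trigonometric polynomial of degree $l$, bounded by $1$ in absolute value. By Bernstein's inequality its second derivative is bounded by $l^2$, so $1-p_l(\sin^2(\theta/2))\le l^2\theta^2/2$. Let $\theta=\rho(x,y)$. Splitting the sum at $l=1/\theta$ and using $0<\nu<2$, we get

$$
\mathbb E(Z(x)-Z(y))^2=2\sum_{l\ge1}b_l\big(1-p_l(\tau(x,y))\big)\le C\sum_{l\ge1}\frac{\min(l^2\theta^2,1)}{l^{1+\nu}}\le C\theta^\nu. \tag{3}
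$$

Since $\mathbb M^d$ is a compact $d$-dimensional manifold, (3) gives $N(r)\le Cr^{-2d/\nu}$ for $r\le1$. Thus $J(\delta)=O(\delta\sqrt{|\ln\delta|})$. By Dudley's theorem and (3), $Z$ has a continuous version for which, almost surely, the quotient in Theorem 2 is bounded near the diagonal. On the rest of $\{\rho\le\frac12\}$ it is bounded by continuity. So $S_\varepsilon<\infty$ almost surely.

**Step 2: the limit is deterministic.** By continuity, $S_\varepsilon$ is the supremum of the centred Gaussian variables

$$
\frac{Z(x)-Z(y)}{\rho(x,y)^{\nu/2}\sqrt{|\ln\rho(x,y)|}}
$$

over a countable dense set of ordered pairs with $0<\rho(x,y)\le\varepsilon$. By (3), their variances are at most $C/|\ln\varepsilon|$. Concentration shows that $\mathbb ES_\varepsilon<\infty$ and that $S_\varepsilon-\mathbb ES_\varepsilon\to0$ in probability. Both $S_\varepsilon$ and $\mathbb ES_\varepsilon$ are monotone in $\varepsilon$. Hence $S_\varepsilon\to\kappa$ almost surely, where $\kappa=\lim_{\varepsilon\to0}\mathbb ES_\varepsilon<\infty$.

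**Step 3: the limit is positive.** We use the conditioning argument of [6, 8]. For $n\ge2$, choose $x_0,\dots,x_n$ on a minimising geodesic with $\rho(x_i,x_j)=|i-j|/n$. By Theorem 1, the conditional law of $Z(x_k)-Z(x_{k-1})$ given $Z(x_0),\dots,Z(x_{k-1})$ is normal with variance at least $\gamma n^{-\nu}$.

If $S_{1/n}\le\sqrt\gamma$, each of these $n$ increments has absolute value at most $\sqrt{\gamma n^{-\nu}\ln n}$. Among intervals of a given length, a normal law gives the most mass to the one centred at its mean. Let $\xi$ be standard normal. Conditioning successively gives

$$
\mathbb P\big(S_{1/n}\le\sqrt\gamma\big)\le\Big(1-\mathbb P\big(|\xi|>\sqrt{\ln n}\big)\Big)^n\longrightarrow0,
$$

because $\mathbb P(|\xi|>\sqrt{\ln n})\sim\sqrt{2/(\pi n\ln n)}$. Since $S_{1/n}\to\kappa$ almost surely, $\kappa\ge\sqrt\gamma>0$. ∎
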